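\documentclass{amsart}

\usepackage{amssymb}
\usepackage{array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\OOO{{\mathcal O}}
\def\BBB{{\mathcal B}}
\def\mmm{{\mathfrak m}}
\def\tX{{\widetilde X}}
\def\tY{{\widetilde Y}}
\def\tZ{{\widetilde Z}}
\def\tD{{\widetilde D}}
\def\tW{{\widetilde W}}
\def\tx{{\tilde x}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title[Canonical threefold singularities and curves of genus one]{Canonical threefold singularities of arbitrary complexity and curves of genus one}
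\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14B05, 14E30, 14J17, 14J30}
\keywords{Canonical singularities, index one cover, baskets, general elephant}

\begin{document}

\begin{abstract}
We study canonical threefold singularities of Gorenstein index $\imath\geq 2$ without assuming a torus action. We prove that $\imath$ divides Reid's invariant $k$ of the index one cover. We find all pairs $(\imath,k)$ that occur and, for $k>0$, the representation of the covering group on the weighted tangent cone. The crepant centres with the smallest possible basket turn out to be exactly those for which the group acts freely on a certain curve of genus one. We also list all singularities whose cover is a hypersurface, isolated or not. Finally, if the cover has a semi-log-canonical hyperplane section, we decide canonicity after a single blow-up.
\end{abstract}

\maketitle

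\tableofcontents

\section{Introduction}

This paper is about the classification of canonical threefold singularities that are not Gorenstein. Canonical singularities were introduced by Reid~\cite{C3f, YPG}, who also showed that each of them is a cyclic quotient of a Gorenstein one, its \emph{index one cover}. We ask which cyclic quotients of Gorenstein canonical threefold singularities are again canonical.

We work over $\CC$. A \emph{singularity} $(X,x)$ is the germ of a normal variety at a closed point, and coordinates may be analytic. The following table collects the earlier classifications in dimension three, ordered by the complexity of the available torus action.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l||c|c|c|}
 & toric & complexity one & higher complexity\\
\hline\hline
terminal & \multicolumn{3}{c|}{\cite{Mori, KSB}}\\
\hline
canonical, $\imath\geq 2$ & \cite{II} & \cite{BH} & isolated hypersurface cover, \cite{HT}
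\end{tabular}
\end{center}

Braun and H\"attig~\cite{BH} leave the last entry open in general. The main general result there is due to Kawakita~\cite{Kawakita}. If $x$ is a \emph{crepant centre}, that is, the centre of a divisor of discrepancy zero, then the index is at most six and the basket contains one of five explicit baskets. We describe the singularities themselves, in terms of the following data.

\begin{construction}\label{constr}
A \emph{cyclic datum} $(\tX,G)$ consists of a Gorenstein canonical threefold singularity $(\tX,\tx)$ and a cyclic group $G$ of order $\imath\geq 2$ acting on it. We require that $G$ acts freely outside $\tx$ and by a faithful character $\chi$ on a generator $\Omega$ of $\omega_{\tX}$. Then
$$
X\ :=\ \tX/G
$$
is log-terminal of Gorenstein index $\imath$. A semi-invariant has \emph{weight} $a$ if its character is $\chi^a$.

Let $k$ be Reid's invariant of $\tX$. It vanishes exactly if $\tX$ is compound du Val (cDV), smooth points included. It is $1$ or $2$ for the other double points, and otherwise it is the multiplicity. For $k>0$, Reid's blow-up
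$$
\pi\colon \tY\to\tX,\qquad E\ =\ \Proj S\ \subseteq\ \tY,
$$
is crepant. Here $S=\bigoplus S_j$ is the ring of the tangent cone, weighted if $k\leq 2$, and $E$ is the exceptional divisor; see Proposition~\ref{prop:reid}. For $y\in E$, let $\lambda_y$ be the character by which the stabilizer $G_y$ acts on a local equation of $E$.
\end{construction}

Canonical singularities are Gorenstein in codimension two. So every canonical threefold singularity of index $\imath\geq 2$ comes from a unique cyclic datum. Its \emph{basket} is the collection of quotient singularities $(d,b):=\frac1d(b,-b,1)$ into which the non-Gorenstein points of a $\QQ$-factorial terminalization deform~\cite{YPG}. By~\cite{Flops}, it does not depend on the terminalization. Kawakita's baskets are
\begin{gather*}
J_2=\{4\times(2,1)\},\qquad J_3=\{3\times(3,1)\},\qquad J_4=\{(2,1),2\times(4,1)\},\\
J_5=\{(5,1),(5,2)\},\qquad J_6=\{(2,1),(3,1),(6,1)\}.
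\end{gather*}
Our first result determines all numerical types. Part (i) is the theorem of~\cite{Kawakita}, of which we obtain a short proof along the way.

\begin{theorem}\label{th:num}
Let $X$ be a canonical threefold singularity with $\imath\geq 2$ and $k>0$.
\begin{enumerate}
\item[(i)] We have $\imath\leq 6$, and the basket of $X$ contains $J_\imath$.
\item[(ii)] We have $k=m\imath$ with an integer $m$. For all $j\geq 0$, there is an isomorphism of $G$-modules
$$
S_j\ \cong\ \chi^j\oplus\CC[G]^{\oplus\, mj(j+1)/2}.
$$
\end{enumerate}
Conversely, for all $2\leq\imath\leq 6$ and $m\geq 1$, there is a canonical threefold singularity of index $\imath$ with $k=m\imath$ and basket $J_\imath$.
\end{theorem}

In particular, the covers have unbounded embedding dimension for every index up to six. So there is no finite list of normal forms like Mori's. The singularities with minimal basket can still be described completely.

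\begin{definition}
A cyclic datum with $k>0$ is \emph{of translation type} if there is a semi-invariant non-zero divisor $s\in S_1$ such that $G$ acts freely on the curve $C:=V(s)\subseteq E$.
\end{definition}

\begin{theorem}\label{th:transl}
For a cyclic datum $(\tX,G)$ with $k>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] The quotient $X$ is canonical and its basket equals $J_\imath$.
\item[(ii)] The datum is of translation type.
\end{enumerate}
In this case, $C$ is a smooth elliptic curve or a cycle of rational curves. A semi-invariant lift of $s$ presents $\tX$ as an equivariant deformation of a Gorenstein semi-log-canonical surface singularity. It defines a divisor $D\in|-K_X|$ such that $(X,D)$ is log canonical.
\end{theorem}

Condition (ii) only involves the tangent cone, although arbitrarily many blow-ups may be needed to reach a terminalization.

Next we allow arbitrary baskets and treat the hypersurfaces $\tX=V(\varphi)\subseteq\CC^4$. These are the covers with $k\leq 3$. For $w\in\QQ_{>0}^4$, let $w(\varphi)$ be the least $w$-degree of a monomial of $\varphi$, and consider Reid's inequality
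\begin{equation}\label{eq:reid}
w_1+w_2+w_3+w_4-w(\varphi)\ \geq\ 1.
\end{equation}
Isolated singularities of this kind are the subject of~\cite{Mori, KSB, HT}, and the first four rows below are Mori's families. We drop the assumption that the singularity is isolated.

\begin{theorem}\label{th:hyp}
Let $(\tX,G)$ be a cyclic datum with $k\leq 3$. Then $X$ is canonical if and only if, in suitable coordinates $x,y,z,t$, the datum occurs in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c}
No. & $\imath$ & $k$ & weights & $\varphi$ & conditions\\
\hline
1 & $\geq 2$ & $0$ & $(b,-b,1,0)$ & $xy+f(z^\imath,t)$ & $\gcd(b,\imath)=1$\\
\hline
2 & $4$ & $0$ & $(1,3,1,2)$ & $x^2+y^2+f(z^2,t)$ & \\
\hline
3 & $3$ & $0$ & $(2,1,1,0)$ & $t^2+x^3+c(y,z)+f$ & $c\neq 0$ cubic, $f\in\mmm^4$\\
\hline
4 & $2$ & $0$ & $(1,1,1,0)$ & any cDV equation & \\
\hline
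5 & $3$ & $3$ & $(2,1,1,0)$ & any equation of order $3$ & $(\ast)$\\
\hline
6 & $2$ & $2$ & $(1,1,1,0)$ & $z^2+f(x,y,t)$, $f\in\mmm^4$ & $(\ast\ast)$
\end{tabular}
\end{center}
Here $\varphi$ has weight $2$ in No.~2 and is invariant otherwise. The two marked conditions ask that~\eqref{eq:reid} holds
\begin{itemize}
\item[$(\ast)$] for $w=\frac13(1,2,2,3),\ \frac13(2,1,1,3),\ \frac13(4,2,5,3)$, after every linear change of $y,z$;
\item[$(\ast\ast)$] for $w=\frac12(1,1,3,2),\ \frac12(3,1,5,2),\ \frac12(5,3,9,2)$, after every linear change of $x,y$.
\end{itemize}
\end{theorem}

In every row, freeness of the action outside the origin means $\varphi(0,0,0,t)\neq 0$. The two classifications combine to a criterion for all cyclic data.

\begin{theorem}\label{th:crit}
Let $(\tX,G)$ be a cyclic datum with $k>0$. Then $X$ is canonical if and only if there are only finitely many $y\in E$ with $G_y\neq 1$, and each of them satisfies one of the following.
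\begin{enumerate}
\item[(a)] We have $\lambda_y=\chi|_{G_y}$, and the datum $((\tY,y),G_y)$ is of translation type or one of Nos.~1--4.
\item[(b)] We have $\lambda_y=1$, and $(\tY,y)/G_y$ is canonical.
\end{enumerate}
If $\tX$ has a semi-log-canonical hyperplane section through $\tx$, then the second requirement in {\rm (b)} follows from the first.
\end{theorem}

This falls short of a closed criterion in one situation: $k\geq 4$, some point has $G_y\neq 1$ and $\lambda_y=1$, and $\tX$ has no semi-log-canonical hyperplane section. There, Theorems~\ref{th:hyp} and~\ref{th:crit} have to be applied again at the points in (b). The procedure ends, because each blow-up lowers the number of crepant exceptional divisors.

\begin{corollary}\label{cor:ci}
Let $X$ be a canonical threefold singularity with $\imath\geq 2$ whose index one cover is a complete intersection but not a hypersurface. Then the cover is cut out by two equations of order two in $\CC^5$. The weights of the coordinates and of the equations are
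$$
(1,1,1,0,0;\,0,0)\ \text{ with }\imath=2,\qquad\text{or}\qquad (1,1,2,3,0;\,0,2)\ \text{ with }\imath=4.
$$
Both cases occur.
\end{corollary}

\section{Gorenstein singularities and their cyclic quotients}

In this section we collect known facts. Throughout, $(\tX,G)$ is a cyclic datum. We abbreviate log canonical and semi-log-canonical by lc and slc, and we use inversion of adjunction in the form of~\cite[Thm.~4.9, Cor.~4.10]{Kollar}.

\subsection{The blow-up}

The following is due to Reid~\cite[\S 2]{C3f}. See also~\cite[Thm.~5.35]{KM} and, for the tangent cone,~\cite{Sally}.

\begin{proposition}\label{prop:reid}
Assume that $\tX$ is not cDV. Then one of the following holds.
\begin{enumerate}
\item[(i)] $k=1$, and $\tX$ is given by $z^2+t^3+tf_1(x,y)+f_2(x,y)$ with $f_1\in\mmm^4$, $f_2\in\mmm^6$. We filter its local ring by giving $z,t,x,y$ the degrees $3,2,1,1$.
\item[(ii)] $k=2$, and $\tX$ is given by $z^2+f(x,y,t)$ with $f\in\mmm^4$. We give $z,t,x,y$ the degrees $2,1,1,1$.
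\item[(iii)] $k\geq 3$, and $\tX$ has multiplicity $k$ and embedding dimension $k+1$. We filter by the powers of $\mmm$.
\end{enumerate}
The associated graded ring $S$ is Gorenstein, with $\omega_S\cong S(-1)$ and $\dim S_j=1+kj(j+1)/2$. The associated blow-up $\pi\colon\tY\to\tX$ is crepant, $\tY$ is Gorenstein canonical, and $E=\Proj S$ is a Cartier divisor with $\OOO_E(-E)=\OOO_E(1)$.
\end{proposition}

The normal forms in (i) and (ii) can be reached in semi-invariant coordinates, so $G$ acts on $S$ and on $\tY$. The properties of $S$ give
\begin{equation}\label{eq:coh}
H^0(E,\OOO_E(j))=S_j,\qquad H^i(E,\OOO_E(j))=0\qquad\text{for } j\geq 0,\ i>0.
\end{equation}
Likewise, if $s\in S_1$ is a non-zero divisor, then the curve $C=V(s)\subseteq E$ is Gorenstein and satisfies
\begin{equation}\label{eq:genus}
\omega_C\cong\OOO_C,\qquad H^0(C,\OOO_C)=\CC.
\end{equation}

For $k\geq 4$, the minimal free resolution of $S$ is self-dual of length $k-2$, and $S$ has regularity two. Hence $E\subseteq\PP^k$ is cut out by quadrics and the first $k-3$ steps of the resolution of its ideal are linear. This is the property $N_{2,k-3}$, and~\cite[Thm.~1.1]{EGHP} reads as follows in our case.

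\begin{proposition}\label{prop:eghp}
Let $k\geq 4$, and let $\Lambda\subseteq\PP^k$ be a linear subspace with $\dim\Lambda\leq k-3$ and $\dim(\Lambda\cap E)\leq 1$. Then the ideal sheaf of $\Lambda\cap E$ in $\Lambda$ is $2$-regular. In particular, $H^1(\OOO_{\Lambda\cap E})=0$, and $H^0(\OOO_\Lambda(1))\to H^0(\OOO_{\Lambda\cap E}(1))$ is surjective.
\end{proposition}

\subsection{Discrepancies}

We write $A$ for log discrepancies. Let $W$ be a prime divisor over $X$, let $\tW$ be a prime divisor over $\tX$ lying above it, and let $e$ be the order of the inertia group of $\tW$. Then
\begin{equation}\label{eq:ram}
A_X(W)=A_\tX(\tW)/e,\qquad \gcd(A_\tX(\tW),e)=1.
\end{equation}
The first equation is the ramification formula. For the second, note that the inertia group acts on $\Omega$ by the $A_\tX(\tW)$-th power of its conormal character, and that $\chi$ is faithful.

A cDV point is not a crepant centre, by inversion of adjunction. So~\eqref{eq:ram} and Proposition~\ref{prop:reid} show that $x$ is a crepant centre if and only if $k>0$.

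\begin{lemma}\label{le:finite}
Let $k>0$ and $Y:=\tY/G$. Then $X$ is canonical if and only if there are only finitely many $y\in E$ with $G_y\neq 1$ and $Y$ is canonical at their images. In this case $Y\to X$ is crepant.
\end{lemma}

\begin{proof}
If there are finitely many such points, then $\tY\to Y$ is \'etale in codimension one. Thus $Y\to X$ is crepant, and $X$ is canonical if $Y$ is.

Let $X$ be canonical. By~\eqref{eq:ram}, the components of $E$ have trivial inertia. So again $Y\to X$ is crepant, and $Y$ is canonical. The image of $y$ has Gorenstein index $|G_y|$, and a canonical threefold has only finitely many non-Gorenstein points.
\end{proof}

\begin{lemma}\label{le:tests}
The following hold.
\begin{enumerate}
\item[(i)] If a function $s$ of weight one cuts out a du Val or smooth surface on $\tX$, then $X$ is canonical.
\item[(ii)] Let $\tX=V(\varphi)\subseteq\CC^4$, where the coordinates have weights $a\in\ZZ^4$. If $X$ is canonical, then~\eqref{eq:reid} holds for all positive $w\in\ZZ^4+\ZZ\cdot a/\imath$.
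\end{enumerate}
\end{lemma}

\begin{proof}
In (i), set $D:=V(s)/G$. The pair $(X,D)$ is purely log-terminal by inversion of adjunction. The divisor $K_X+D$ is Cartier, because $\Omega/s$ is invariant. So exceptional divisors have log discrepancy at least one. Part (ii) is Reid's necessary condition~\cite[\S 4]{YPG}.
\end{proof}

\section{Fixed points}

\subsection{The fixed point formula}

In this subsection, $X$ is canonical and $k>0$. Choose a $\QQ$-factorial terminalization $Z\to Y$, and let $\tZ$ be the normalization of $Z$ in the function field of $\tX$. Near each of its points, $\tZ\to Z$ is an index one cover.

Replace every $p\in\tZ$ with $G_p\neq 1$ by the points with non-trivial stabilizer on a $G_p$-equivariant smoothing of $(\tZ,p)$. This gives a finite $G$-set $\BBB$ whose orbits form the basket. Each $q\in\BBB$ has a type $(|G_q|,b_q)$ and lies over a point $y\in E$. We set $\lambda_q:=\lambda_y|_{G_q}$.

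\begin{lemma}\label{le:lefschetz}
Let $1\neq g\in G$ and $\zeta:=\chi(g)$. Then, for all $j\geq 0$,
\begin{equation}\label{eq:lef}
\tr(g\,|\,S_j)\ =\ \sum_{q\in\BBB^g}\lambda_q(g)^j\cdot\frac{1-\lambda_q(g)}{1-\zeta}\cdot\frac{1}{|1-\zeta^{b_q}|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F\subseteq\tZ$ be the pullback of the Cartier divisor $E$. As $\tY$ has rational singularities, $\OOO_F(-jF)$ and $\OOO_E(j)$ have the same cohomology, which is given by~\eqref{eq:coh}. We apply the Lefschetz formula of~\cite{BFQ} to this sheaf.

The fixed points $p$ of $g$ are isolated. Write $(\tZ,p)=V(\varphi)\subseteq\CC^4$ as in Mori's classification~\cite[Thm.~6.1]{YPG}; the weights are those of Nos.~1--4 in Theorem~\ref{th:hyp}. By the Koszul resolution, a point $p$ over $y$ contributes $\lambda_y(g)^j(1-\lambda_y(g))\,T_p$, where $T_p$ is the local term of $\OOO_\tZ$.

Except for elements of order four in No.~2, the fixed locus of $g$ in $\CC^4$ is the $t$-axis and $\varphi$ is $g$-invariant. Then
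$$
T_p\ =\ \frac{a}{(1-\zeta)(1-\zeta^{b})(1-\zeta^{-b})},
$$
where $a$ is the order of $\varphi(0,0,0,t)$, and $b=1$ in Nos.~2--4. In the excepted case, the factor $1-\zeta^2$ coming from $\varphi$ cancels the one coming from $t$, and the formula holds with $a=1$. In each case, $a$ is the number of fixed points of $g$ on the smoothing.
\end{proof}

The count in the next proof follows Mukai's count of fixed points on K3 surfaces~\cite{Mukai}. Set $\psi(d):=d\prod_{p|d}(1+1/p)$, where $p$ runs through the primes dividing $d$.

\begin{proposition}\label{prop:fixed}
Each $\lambda_q$ is trivial or equal to $\chi|_{G_q}$. Call $q$ \emph{essential} in the second case. An element of order $d>1$ fixes exactly $12/\psi(d)$ essential points. We have $\imath\leq 6$, and the orbits of essential points form the basket $J_\imath$. Moreover,
$$
\tr(g\,|\,S_j)=\chi(g)^j\qquad\text{for all } g\neq 1,\ j\geq 0.
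$$
\end{proposition}

\begin{proof}
Let $d>1$ divide $\imath$, and choose $g$ with $\zeta=e^{2\pi i/d}$. For $j=0$, the left side of~\eqref{eq:lef} equals $1$. For $0\leq l<d$, we have
$$
\operatorname{Im}\frac{1-\zeta^l}{1-\zeta}\ =\ \frac{\sin(\pi l/d)\,\sin(\pi(l-1)/d)}{\sin(\pi/d)}\ \geq\ 0,
$$
with equality only for $l=0,1$. Taking imaginary parts in~\eqref{eq:lef} gives $\lambda_q(g)\in\{1,\zeta\}$ for all $q\in\BBB^g$. With $d=|G_q|$, this is the first assertion.

Now the case $j=0$ of~\eqref{eq:lef} becomes
\begin{equation}\label{eq:sum}
\sum_{q\in\BBB^g\text{ essential}}|1-\zeta^{b_q}|^{-2}\ =\ 1
\end{equation}
for every $g\neq 1$. Inserting this into~\eqref{eq:lef} gives the trace formula.

We have $\sum_{l=1}^{d-1}|1-e^{2\pi il/d}|^{-2}=(d^2-1)/12$. By M\"obius inversion, the mean of $|1-\zeta|^{-2}$ over the primitive $d$-th roots of unity is $\psi(d)/12$. Averaging~\eqref{eq:sum} over the elements of order $d$ shows that the sum has $12/\psi(d)$ terms.

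For $d\geq 6$ we have $\psi(d)>6$, so there is a single term. Then $|1-\zeta^{b_q}|=1$, which forces $d=6$. Thus $\imath\leq 6$. For $d=2,3,4,5,6$, the number of terms is $4,3,2,2,1$. This determines the orbits. For $d=5$, equation~\eqref{eq:sum} forces one point of each of the types $(5,1)$ and $(5,2)$.
\end{proof}

We use that an automorphism $g$ of a connected reduced projective curve with $H^1(\OOO)=0$ has a fixed point. Indeed, the components of such a curve are smooth and rational, and the incidence graph of components and singular points is a bipartite tree. So $g$ preserves a point or a component.

\begin{corollary}\label{cor:onY}
Let $y\in E$ with $G_y\neq 1$.
\begin{enumerate}
\item[(i)] The character $\lambda_y$ is trivial or equal to $\chi|_{G_y}$. The basket of $X$ equals $J_\imath$ if and only if the second case holds for all such $y$.
\item[(ii)] If $\lambda_y=\chi|_{G_y}$ and $(\tY,y)$ is not cDV, then $(\tY,y)/G_y$ has basket $J_{|G_y|}$.
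\end{enumerate}
\end{corollary}

\begin{proof}
There is a point $q\in\BBB$ over $y$ with $G_q=G_y$. If $(\tY,y)$ is not cDV, this follows from Proposition~\ref{prop:fixed} for $(\tY,y)/G_y$. If it is cDV, the reduced fibre of $\tZ\to\tY$ is a point or a connected curve with $H^1(\OOO)=0$. So it contains a $G_y$-fixed point, and the basket of a terminal point of index $d$ has a member of index $d$. Now (i) follows from Proposition~\ref{prop:fixed}.

In (ii), all points of $\BBB$ over $y$ are essential for $X$. So an element of $G_y$ of order $d>1$ fixes at most $12/\psi(d)$ of them. The points that are essential for $(\tY,y)/G_y$ already account for this number. Hence there are no others.
\end{proof}

\subsection{Curves of genus one}

The curves in the next lemma may be reducible and non-reduced.

\begin{lemma}\label{le:genusone}
Let $C$ be a projective Gorenstein curve satisfying~\eqref{eq:genus}.
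\begin{enumerate}
\item[(i)] Every closed subscheme $C'\subsetneq C$ has $H^1(\OOO_{C'})=0$.
\item[(ii)] Assume that a non-trivial cyclic group $G$ acts freely on $C$. Then $C$ is a smooth elliptic curve or a cycle of rational curves, and $G$ acts trivially on $H^0(\omega_C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual of $H^1(\OOO_{C'})$ is the space of global functions on $C$ that are annihilated by the ideal of $C'$. This space is zero, which proves (i).

For (ii), set $\bar C:=C/G$. The quotient map is \'etale, so $\OOO_{\bar C}$ has Euler characteristic zero. Thus $H^1(\OOO_C)^G=H^1(\OOO_{\bar C})$ is one-dimensional. It follows that $G$ acts trivially on $H^1(\OOO_C)$ and on its dual $H^0(\omega_C)$.

The connected cover $C\to\bar C$ gives a non-trivial torsion point of the one-dimensional group $\operatorname{Pic}^0(\bar C)$. So this group is not unipotent. Pullback to the seminormalization of $\bar C_{\rm red}$ has unipotent kernel, hence this seminormalization has $H^1(\OOO)\neq 0$. The same then holds for its \'etale cover $C^{\rm sn}$, the seminormalization of $C_{\rm red}$.

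Let $\nu\colon C^{\rm sn}\to C$ be the natural map. The surjection $H^1(\OOO_C)\to H^1(\OOO_{C^{\rm sn}})$ is now bijective. Dually, the trace map
$$
\mathcal{H}om(\nu_*\OOO_{C^{\rm sn}},\omega_C)\to\omega_C
$$
is bijective on global sections. It is therefore surjective, as $\omega_C$ is trivial. This means that $\OOO_C\to\nu_*\OOO_{C^{\rm sn}}$ is locally a split injection. So $C$ is reduced. The cokernel has finite length and is locally a direct summand of a torsion-free sheaf, hence it vanishes. Thus $C$ is seminormal and Gorenstein, which means nodal. A connected nodal curve with trivial dualizing sheaf is elliptic or a cycle.
\end{proof}

\section{Canonical threefold singularities of index at least two}

\subsection{Singularities of translation type}

\begin{proposition}\label{prop:suff}
Let $(\tX,G)$ be of translation type. Lift $s$ to a semi-invariant function, and set $\tD:=V(s)$ and $D:=\tD/G$. Then $s$ has weight one, $\tD$ is slc, $(X,D)$ is lc, and $X$ is canonical with basket $J_\imath$.
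\end{proposition}

\begin{proof}
\emph{Step 1: the divisor $D$.} Write $\pi^*\tD=E+\tD_Y$, so that $C=E\cap\tD_Y$. By Lemma~\ref{le:genusone}, the curve $C$ is nodal and $G$ fixes the generator of $\omega_C$. This generator is the iterated residue of $\Omega/s$. Hence $s$ has weight one and $K_X+D$ is Cartier.

The surface $\tD$ is a deformation of $\Spec S/(s)$. The latter is a Gorenstein cone over $C$ and is slc. By inversion of adjunction, $\tD$ is slc and $(\tX,\tD)$ is lc. So $(X,D)$ is lc as well.

\smallskip
\emph{Step 2: lc places of $(\tX,\tD)$ with centre $\tx$ have trivial inertia.} Assume that $g\neq 1$ lies in the inertia group of such a place $\tW$. Choose a $G$-equivariant dlt modification $(T,\Delta)$ of $(\tY,E+\tD_Y)$ on which $\tW$ is a divisor. Then $\Delta$ is reduced and $K_T+\Delta\sim 0$.

Consider the strata of $\Delta$ that are minimal among those meeting the fibre over $\tx$. By~\cite[Thm.~4.40]{Kollar}, they all map to $\tx$, and any two are joined by a chain of $\PP^1$-links. Here a link between $\Sigma$ and $\Sigma'$ is a stratum $\Gamma$ over $\tx$ that is birationally a $\PP^1$-bundle with the two sections $\Sigma,\Sigma'$, these being the only smaller strata in $\Gamma$. The divisor $E+\tD_Y$ has normal crossings at the smooth points of $C$. So the components of $C$ are lc centres, and the minimal strata have dimension at most one. By adjunction, they are points or elliptic curves.

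Call a minimal stratum \emph{rigid} if $g$ fixes it pointwise and preserves every component of $\Delta$ containing it. A minimal stratum in $\tW$ is rigid. Indeed, $g$ fixes $\tW$ pointwise, and any other component of $\Delta$ that meets $\tW$ is determined by its intersection with $\tW$.

Let $\Gamma$ link a rigid stratum $\Sigma$ with $\Sigma'$. Near $\Sigma$, the stratum $\Gamma$ is an intersection of components of $\Delta$. So $g$ preserves $\Gamma$, and therefore also $\Sigma'$. If $\Sigma$ is an elliptic curve, then $g$ acts trivially on the Albanese curve of $\Gamma$, and thus on the section $\Sigma'$. The components of $\Delta$ through $\Sigma'$ are those containing $\Gamma$ and one more, so all of them are preserved. Hence $\Sigma'$ is rigid.

It follows that all minimal strata are rigid. A component of $C$ is the image of a stratum, so it contains the image of a minimal one. Thus $g$ has a fixed point on $C$, a contradiction.

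\smallskip
\emph{Step 3: conclusion.} Let $W$ be a divisor over $X$ with $A_X(W)<1$. By~\eqref{eq:ram}, its inertia is non-trivial, so its centre is $x$. The number $A_{X,D}(W)$ is a non-negative integer and at most $A_X(W)$. So it vanishes, contradicting Step~2. Hence $X$ is canonical.

Points $y\in E$ with $G_y\neq 1$ lie outside $C$, where $s$ is a local equation of $E$. So $\lambda_y=\chi|_{G_y}$, and the basket is $J_\imath$ by Corollary~\ref{cor:onY}.
\end{proof}

\begin{proposition}\label{prop:nec}
Let $X$ be canonical with $k>0$ and basket $J_\imath$. Then $(\tX,G)$ is of translation type.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:fixed}, the virtual character $S_1-\chi$ of degree $k$ vanishes outside the identity. So it is an integer multiple of the regular character, and $\imath$ divides $k$.

Let $V\subseteq S_1$ be the subspace of weight one and $B\subseteq E$ its base locus. We show that $B$ contains no point with non-trivial stabilizer and no irreducible component of $E$. Since $S$ is Cohen--Macaulay, a general $s\in V$ then has the required properties. By Corollary~\ref{cor:onY}, we have $\lambda_y=\chi|_{G_y}$ for all $y\in E$.

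\smallskip
\emph{Case 1: $k=2$.} Then $\imath=2$ and $\dim V=2$. The system $S_1$ defines a finite morphism $E\to\PP^2$, so $B$ is finite. At a fixed point, the invariant element of $S_1$ vanishes, so $V$ does not.

\smallskip
\emph{Case 2: $k\geq 3$.} Here $E\subseteq\PP^k$. If the orbit of $y$ is linearly independent, then evaluation maps $S_1$ onto the representation induced from $\lambda_y$. This representation contains $\chi$, so $y\notin B$. Thus all orbits in $B$ are linearly dependent.

An orbit with non-trivial stabilizer has at most three points, and three only for $\imath=6$. If three such points were collinear, their line would lie in $E$, which is cut out by quadrics. It would be fixed pointwise by their stabilizer, contradicting Lemma~\ref{le:finite}. So $G$ acts freely on $B$. In particular, $B$ is a proper subset of $E$, since essential points exist.

Assume that the reduced union $E'$ of the components of $E$ contained in $B$ is non-empty. Divide $E'$ into \emph{pieces}, the maximal unions of components that are connected through curves. We claim that $G$ permutes the pieces freely.

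By Lemma~\ref{le:genusone}~(i), a general hyperplane section of $E'$ has $H^1(\OOO)=0$. So the components of $E'$ have smooth rational hyperplane sections and are rational surfaces. The curves lying on two or more of them are lines. The incidence graph of the components and these lines in a piece is a bipartite tree. An element $g\neq 1$ preserving a piece would therefore preserve a rational surface or a line, and would have a fixed point on it. This proves the claim.

It follows that $k>\deg E'\geq\imath$, and so $k\geq 2\imath$. Let $y\in E'$, and let $\Lambda$ be the span of its orbit. Then $\Lambda$ is $G$-invariant and
$$
\Lambda\cap E\subseteq B,\qquad \dim\Lambda\leq\imath-2\leq k-3.
$$

\smallskip
\emph{Case 2.1: $\Lambda\cap E$ contains a surface.} It then contains $\imath$ translates of this surface, no two of which share a curve. This forces $\Lambda=\PP^4$ and $\imath=6$. But in a two-dimensional intersection of quadrics in $\PP^4$, the surface components have total degree at most four.

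\smallskip
\emph{Case 2.2: $\dim(\Lambda\cap E)\leq 1$.} By Proposition~\ref{prop:eghp}, points in pairwise distinct connected components of $\Lambda\cap E$ are linearly independent. So $y$ and $gy$ lie in the same component for some $g\neq 1$. This component is a $g$-invariant curve with $H^1(\OOO)=0$. Thus $g$ has a fixed point in $B$.

Both cases are impossible, so $E'$ is empty.
\end{proof}

We now construct examples of every multiplicity. The inductive step is modelled on the corner blow-ups of anticanonical cycles, compare~\cite{GHK}.

\begin{proposition}\label{prop:exist}
Let $2\leq\imath\leq 6$, and let $k$ be a positive multiple of $\imath$. Then there is a datum of translation type with these invariants.
\end{proposition}

\begin{proof}
For $k=2$, take $z^2+x^4+y^4+t^4$ with the weights of No.~6. For $k=3$, take $x^3+y^3+z^3+t^3$ with the weights of No.~5. For $k\geq 4$, let
$$
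R_k\ :=\ \CC[x_i;\ i\in\ZZ/k\ZZ]\,/\,\langle x_ix_l;\ l\neq i,i\pm1\rangle.
$$
This is the ring of the cone over a cycle of $k$ lines, which is Gorenstein and slc. Let a generator of $G$ shift the indices by $k/\imath$. Then $G$ acts freely on the cycle.

By a \emph{smoothing} of $R_k$, we mean a finitely generated flat $\CC[s]$-algebra $R$ with a $G$-action such that $s$ has a faithful character, $R/sR\cong R_k$ equivariantly, and $R[1/s]$ is smooth. We lift the $x_i$ to elements of $R$ that are permuted by $G$. Replacing $s$ by an $(\imath+1)$-th root, with the same character, we can always achieve
\begin{equation}\label{eq:cube}
x_ix_l\in s^3R\quad\text{for } l\neq i,i\pm1,\qquad R/s^2R\cong R_k[s]/\langle s^2\rangle.
\end{equation}

\emph{Step 1: $k=4,5,6$.} The following equations define cones over del Pezzo surfaces, which are smooth where $x_0\neq 0$:
\begin{align*}
k=4:&\quad x_1x_3=x_2x_4=x_0^2,\\
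k=5:&\quad x_{i-1}x_{i+1}=x_0(x_i+x_0),\\
k=6:&\quad x_{i-1}x_{i+1}=x_0x_i,\quad x_ix_{i+3}=x_0^2.
\end{align*}
Here $x_0$ is an additional variable, and the cyclic indices are represented by $1,\ldots,k$. Setting $x_0=s^\imath$ gives a smoothing of $R_k$ for each $\imath$ dividing $k$.

\smallskip
\emph{Step 2: from $k$ to $k+\imath$.} Let $R$ be a smoothing of $R_k$ with~\eqref{eq:cube}. Let $R'\subseteq R[1/s]$ be generated over $R$ by the elements $y_i:=x_ix_{i+1}/s$, where $i$ runs through one $G$-orbit. Insert $y_i$ between $x_i$ and $x_{i+1}$ in the cyclic order. By~\eqref{eq:cube} and $k\geq 4$, the product of any two non-adjacent variables lies in $sR'$. So there is a surjection $R_{k+\imath}\to R'/sR'$.

As $R_{k+\imath}$ is reduced, this is an isomorphism once each of the $k+\imath$ planes occurs in $\Spec R'/sR'$. Each plane contains the axis of some $x_i$. At a point of this axis other than the origin, $\Spec R$ is a hypersurface $x_{i-1}x_{i+1}=s^3h$. There, passing to $R'$ amounts to dividing some of the two variables $x_{i\pm1}$ by $s$. We obtain an equation $uv=s^ah$ with $a\geq 1$. So both planes through the axis occur, and $R'$ is a smoothing of $R_{k+\imath}$.

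\smallskip
\emph{Step 3: the datum.} Steps 1 and 2 give a smoothing $R$ with~\eqref{eq:cube} for every multiple $k\geq 4$ of $\imath$. Let $\tX$ be the germ of $\Spec R$ at the origin. It is normal and Gorenstein, and $(\tX,V(s))$ is lc by inversion of adjunction. As $\tX$ is smooth outside the Cartier divisor $V(s)$, it is canonical.

The action is free outside the origin. By Lemma~\ref{le:genusone}, it is trivial on the generator of the dualizing module of $R_k$. So $\chi$ is the character of $s$, and it is faithful. The embedding dimension is $k+1$, so Reid's invariant is $k$. By~\eqref{eq:cube}, the ring $S$ is a quotient of $R_k[s]$. The Hilbert functions agree, so $S=R_k[s]$. Hence the datum is of translation type.
\end{proof}

\subsection{Hypersurfaces}

\begin{proposition}\label{prop:cdv}
Let $k=0$. Then $X$ is canonical if and only if the datum is one of Nos.~1--4.
\end{proposition}

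\begin{proof}
Let $X$ be canonical. If $\tX$ is smooth, then $X$ is terminal by~\eqref{eq:ram}, and~\cite[Thm.~5.2]{YPG} gives No.~1 with $f=t$.

Otherwise, write $\tX=V(\varphi)\subseteq\CC^4$ with a diagonal action. Fix a large $N$, and consider the monomials in $\mmm^N$ that have the weight of $\varphi$. They have no common zero on $\tX\setminus\{0\}$, because the action is free there. Let $P$ be a general combination of sufficiently many of them. For small general $\varepsilon$, the germ $V(\varphi+\varepsilon P)$ is an isolated cDV point, by Bertini's theorem, and the action on it is still free outside the origin.

Its quotient is a deformation of $X$. So it is canonical by~\cite{Kawamata}, and terminal by~\eqref{eq:ram}. By Mori's classification~\cite[Thm.~6.1]{YPG}, the weights and the terms of order at most three are as in one of Nos.~1--4. These are the same for $\varphi$, and the equivariant splitting lemma gives the normal form.

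Conversely, in Nos.~1, 2 and 3, take $s=z$, $s=x-\mu z$ and $s=y-\mu z$ respectively, with general $\mu\in\CC$. As $\varphi(0,0,0,t)\neq 0$, the surface $V(s)$ is smooth or of type $A_n$ in the first two cases. It is of type $D_4$ in the third. So Lemma~\ref{le:tests}~(i) applies. In No.~4, a divisor with $A_X<1$ would lift to a crepant divisor with centre $\tx$, by~\eqref{eq:ram}. There is no such divisor.
\end{proof}

\begin{proposition}\label{prop:k3}
A datum with weights and equation as in No.~5 has a canonical quotient if and only if it satisfies $(\ast)$.
\end{proposition}

\begin{proof}
Necessity is Lemma~\ref{le:tests}~(ii). For the converse, write the cubic part of $\varphi$ as
$$
\alpha x^3+c(y,z)+tx\,\ell(y,z)+\beta t^3.
$$
Let $t\,e(y,z)$ be the sum of the terms of $\varphi$ that are $t$ times a cubic monomial in $y,z$. Listing the invariant monomials of low degree, we see that the three inequalities in $(\ast)$ say the following, in this order:
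\begin{itemize}
\item $\alpha\neq 0$;
\item $c\neq 0$;
\item $\beta\neq 0$, or no multiple root of $c$ is a common root of $\ell$ and $e$.
\end{itemize}
The fixed points on $E$ are the roots of $c$ on the line $x=t=0$ and, if $\beta=0$, the point $(0:0:0:1)$. If $\beta\neq 0$, a general linear form in $y,z$ shows that the datum is of translation type, and Proposition~\ref{prop:suff} applies. So let $\beta=0$. We use Lemma~\ref{le:finite} and induction on the order of $\varphi(0,0,0,t)$.

\smallskip
\emph{Case 1: a root of $c$.} We may assume that it is $z=0$. The coordinates $x/y,\,y,\,z/y,\,t/y$ have weights $1,1,0,2$. If the root is simple, the equation of $\tY$ has the linear term $z/y$. Otherwise it has the non-zero quadratic term
$$
(t/y)\cdot\bigl(\ell(1,0)\,x/y+e(1,0)\,y\bigr).
$$
In both cases the point is of type No.~1.

\smallskip
\emph{Case 2: the point $(0:0:0:1)$.} Here $\tY$ is given by $\varphi':=\varphi(tx,ty,tz,t)/t^3$. It has the same weights and the same $\alpha$, $c$, $e$ as $\varphi$. If $\varphi'$ has a linear term or $\ell\neq 0$, we get No.~1. If it has order two and $\ell=0$, we get No.~3. If it has order three, then $\ell=0$. So $e$ does not vanish at the multiple roots of $c$, and $\varphi'$ satisfies $(\ast)$. Its order along the $t$-axis has dropped by three, and induction applies.
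\end{proof}

\begin{proposition}\label{prop:k2}
A datum with weights and equation as in No.~6 has a canonical quotient if and only if it satisfies $(\ast\ast)$.
\end{proposition}

\begin{proof}
Again only sufficiency needs a proof. Let $q(x,y)$ be the quartic part of $f(x,y,0)$. Condition $(\ast\ast)$ says that $q\neq 0$ and that, after every linear change of $x,y$, the series $f$ contains
\begin{enumerate}
\item[(1)] a monomial $x^ay^bt^c$ with $3a+b+2c<10$, and
\item[(2)] a monomial $x^ay^bt^c$ with $5a+3b+2c<18$.
\end{enumerate}
The fixed points on $E$ are the roots of $q$ on $z=t=0$ and, if $t^4$ does not occur in $f$, the point $(0:0:0:1)$. If $t^4$ occurs, a general linear form in $x,y$ shows that the datum is of translation type. This only uses $q\neq 0$.

We need one observation. Let $h(u_1,u_2,v)$ be even in $(u_1,u_2)$ with $h(0)=0$, and give $u_1,u_2,v$ the degrees $1,1,2$. Assume that $h$ has a monomial of degree at most four and that $z^2+h$ is not cDV. Then $h\in\mmm^4$, and $h(u_1,u_2,0)$ has a non-zero quartic part. Indeed, $h$ has order at least three. Its cubic part is divisible by $v$ and is a cube, so it equals $\gamma v^3$. The monomial of low degree is then a quartic in $u_1,u_2$, and $\gamma\neq 0$ would give a point of type $cE_6$.

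As before, we use Lemma~\ref{le:finite} and induction on the order of $f(0,0,t)$.

\smallskip
\emph{Case 1: a root of $q$.} We may assume that it is $x=0$. Then $\tY$ is given by $z'^2+h$, where $h:=f(vy,y,uy)/y^4$. The coordinate $v$ is invariant, while $z',y,u$ have weight one. A monomial $x^ay^bt^c$ becomes one of degree $3a+b+2c-4$, so the observation applies by (1). Either the point is cDV, and thus of type No.~4, or $h\in\mmm^4$ has a quartic term in $y,u$. In the latter case, $v^4$ occurs in $h$, because $h$ restricts to $q(v,1)$ on the $v$-axis. So the point is of translation type.

\smallskip
\emph{Case 2: the point $(0:0:0:1)$.} Here $\tY$ is given by $z^2+f'$, where $f':=f(tx,ty,t)/t^4$ has the same $q$ as $f$. By the observation, the point is of type No.~4 or $f'\in\mmm^4$. Assume the latter. Property (2) for $f$ is property (1) for $f'$. Let $x^ay^bt^c$ be a monomial of $f'$ as in (1). It satisfies $c\geq a+b-4$, and $a+b$ is even. This forces $a+b\leq 4$, so the same monomial satisfies (2). Thus $f'$ satisfies $(\ast\ast)$, and induction applies.
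\end{proof}

\subsection{Proof of the Theorems and of Corollary~\ref{cor:ci}}

\begin{proof}[Proof of Theorem~\ref{th:num}]
Part (i) is contained in Proposition~\ref{prop:fixed}. By the same proposition, the virtual character $S_j-\chi^j$ vanishes outside the identity. So it is an integer multiple of the regular character. Its degree is $kj(j+1)/2$, which gives (ii). The last assertion follows from Propositions~\ref{prop:exist} and~\ref{prop:suff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:transl}]
Combine Propositions~\ref{prop:suff} and~\ref{prop:nec} with Lemma~\ref{le:genusone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hyp}]
By Propositions~\ref{prop:cdv}--\ref{prop:k2}, it remains to find the weights when $X$ is canonical and $1\leq k\leq 3$. Theorem~\ref{th:num} gives $\imath=k\in\{2,3\}$. For $k=3$, the weights on $S_1$ are $2,1,1,0$. Since $\Omega$ has weight one, $\varphi$ is invariant. For $k=2$, the weights on $S_1$ are $1,1,0$. The involution has trace $2$ on $\operatorname{Sym}^2S_1$ and trace $1$ on $S_2$, so the coordinate $z$ has weight one.
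\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
The conditions are sufficient by Lemma~\ref{le:finite} and Theorems~\ref{th:transl} and~\ref{th:hyp}. Together with Corollary~\ref{cor:onY}, the same results show that they are necessary.

Now let $H$ be an slc hyperplane section through $\tx$. Then $(\tX,H)$ is lc. As $\pi^*H\geq E$, the pairs $(\tY,E)$ and $(Y,E/G)$ are lc. If $\lambda_y=1$, then $E/G$ is Cartier at the image of $y$. So every divisor $W$ centred at this point satisfies $A_Y(W)\geq\operatorname{ord}_W(E/G)\geq 1$. In a punctured neighbourhood of the point, $\tY\to Y$ is \'etale, so $Y$ is canonical there as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ci}]
The cover has codimension $k-2\geq 2$ and multiplicity $k$. For a complete intersection this requires $2^{k-2}\leq k$. So $k=4$ and $\imath\in\{2,4\}$. Theorem~\ref{th:num} gives the weights of the coordinates. The initial forms of the two equations span the kernel of $\operatorname{Sym}^2S_1\to S_2$. On this kernel, an involution has trace $3-1=2$, and an element of order four has trace $-1-(-1)=0$. This gives the weights of the equations. Both cases occur by Theorem~\ref{th:num}, since a Gorenstein ring of codimension two is a complete intersection.
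\end{proof}

\begin{remark}
In complexity one, the Cox ring iteration of a canonical threefold singularity with $\imath\geq 2$ ends in a singularity with a canonical hyperplane section~\cite{BH}. This fails in higher complexity. The hypersurface $x^3+y^3+z^3+t^4=0$ belongs to No.~5. Its link is a simply connected rational homology sphere, so it is factorial and is the total coordinate space of its quotient. Its general hyperplane section is simple elliptic.
\end{remark}

\end{document}
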